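\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem 3}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{qn}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tl}{\triangleleft}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SO}{SO}

\title[Quotients by locally compact normal subgroups]{Quotients by locally compact normal subgroups are essentially hyperfinite}
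\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a Polish group and let $N\tl G$ be locally compact in a finer Polish group topology. We prove that the coset equivalence relation $G/N$ is essentially hyperfinite. This extends the theorem of Frisch and Shinko for countable $N$, and it applies to the outer automorphism group of every locally compact Polish group. For an arbitrary normal subgroup $N$ with $G/N$ essentially countable, we prove that $N$ is Polishable, that $G/N$ is not universal, and that $G/N$ is essentially hyperfinite whenever $G$ is the isometry group of a locally compact separable metric space.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Borel complexity of a quotient group $G/N$, where $G$ is Polish and the normal subgroup $N$ need not be closed. Outer automorphism groups and cokernels of continuous homomorphisms are the basic examples. We regard $G/N$ as the equivalence relation on $G$ whose classes are the cosets of $N$.

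Countable Borel equivalence relations form a rich hierarchy under Borel reducibility, with the hyperfinite relations at the bottom and the universal relation $E_\infty$ at the top. By a theorem of Kechris \cite{Kec92}, every Borel action of a locally compact Polish group has a place in this hierarchy. Theorems which put an action at the bottom usually restrict the algebraic structure of the acting group. They cover groups of polynomial growth \cite{JKL02}, countable abelian groups \cite{GJ15}, countable locally nilpotent groups \cite{SS13} and locally compact abelian groups \cite{Cot19}. Frisch and Shinko \cite{FS23} found that for coset relations, normality can replace such restrictions: $G/\Gamma$ is hyperfinite for every countable $\Gamma\tl G$.

We extend their theorem to the whole range of groups covered by Kechris's result. Topological properties of a Polishable subgroup always refer to its own Polish topology, so a countable subgroup is discrete.

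\begin{thm}\label{ThmLC}
Let $G$ be a Polish group and let $N$ be a locally compact Polishable normal subgroup of $G$. Then $G/N$ is essentially hyperfinite.
\end{thm}

The conclusion is optimal, since $G/N$ is smooth only when $N$ is closed. The proof in \cite{FS23} depends on the elements of $N$ having open centralizers in $G$, which fails for general $N$. We use the regular elements of a Lie group to replace $(G,N)$ by smaller and smaller pairs, until $N$ acts unipotently on its Lie algebra. At that point the method of \cite{FS23} produces an action of a locally compact nilpotent group.

\begin{cor}\label{CorOut}
For every locally compact Polish group $L$, the quotient $\Out(L)$ is essentially hyperfinite.
\end{cor}

The strongest statement one could hope for is that \emph{every} essentially countable quotient group is essentially hyperfinite. Under abelian hypotheses, results of this kind follow from the work of Ding and Gao \cite{DG17} and of Allison \cite{All23}, and they appear in \cite{Lup22} and \cite{CL20}. We prove the statement for a large class of groups $G$, with no hypothesis on $N$.

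\begin{thm}\label{ThmEC}
Let $G$ be a Polish group and let $N$ be a normal subgroup such that $G/N$ is essentially countable. Then $N$ is Polishable. Moreover, $G/N$ is essentially hyperfinite if either
\begin{enumerate}
\item $G$ is the isometry group of a locally compact separable metric space, or
\item $N$ is pro-locally compact.
\end{enumerate}
\end{thm}

Up to isomorphism, the class in (1) contains $S_\infty$ and all locally compact Polish groups, and it is closed under countable products and closed subgroups \cite{GK03}. For abelian $N$, Polishability also follows from a dichotomy of Solecki \cite{Sol09}.

We do not settle the statement for arbitrary $G$ and $N$. In that generality, we rule out the standard source of non-hyperfiniteness.

\begin{thm}\label{ThmTree}
Let $G$ be a Polish group and let $N$ be a normal subgroup such that $G/N$ is essentially countable. If a countable Borel equivalence relation $F$ is Borel reducible to $G/N$, then every treeable Borel subequivalence relation of $F$ is measure-hyperfinite. In particular, no quotient of a Polish group by a normal subgroup is Borel bireducible with $E_\infty$.
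\end{thm}

This is special to coset relations, even for abelian groups. Allison \cite{All23} showed that every treeable countable Borel equivalence relation is Borel reducible to an action of an abelian Polish group.

\section{Preliminaries and examples}

\subsection{Descriptive set theory}
An equivalence relation is \textbf{essentially countable} (resp., \textbf{essentially hyperfinite}) if it is Borel reducible to a countable (resp., hyperfinite) Borel equivalence relation. A countable Borel equivalence relation is \textbf{treeable} if it is the connectedness relation of an acyclic Borel graph. It is \textbf{$\mu$-hyperfinite} if it is hyperfinite on a $\mu$-conull Borel set, and \textbf{measure-hyperfinite} if this holds for every Borel probability measure $\mu$.

We use the following facts about countable Borel equivalence relations (see \cite{DJK94,JKL02,KM04}). Such a relation is hyperfinite iff it is an increasing union of smooth Borel equivalence relations, iff it is generated by one Borel automorphism. Treeability passes to restrictions to Borel sets. Measure-hyperfiniteness can be checked on the pieces of a countable Borel partition, and $\mu$-hyperfiniteness is preserved by increasing unions.

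\subsection{Polishable subgroups}
A subgroup $N$ of a Polish group $G$ is \textbf{Polishable} if it has a Polish group topology, necessarily unique, making the inclusion $N\to G$ continuous. If $N$ is also normal, then conjugation is a Borel action of $G$ on $N$ by automorphisms, so it is jointly continuous as a map $G\times N\to N$ (see \cite[9.10, 9.16]{Kec95}). In particular, the stabilizer in $G$ of a closed subset of $N$ is closed. We write $N^\circ$ for the identity component of $N$, and a bar denotes closure in $G$. We call $N$ \textbf{pro-locally compact} if each identity neighbourhood of $N$ contains a closed normal subgroup with locally compact quotient. Lie groups may have countably many components.

\begin{eg}\label{Examples}
The following examples illustrate the hypotheses.
\begin{enumerate}
\item Let $L=\mathbb C^2\rtimes\R$, where $t$ acts by $(e^{it},e^{i\sqrt2t})$. The torus $\mathbb T^2$ acts on $L$ by automorphisms, and the inner ones among these form a dense line. So $\Out(L)$ can be non-smooth even for a connected Lie group.
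\item If $F_2\le\SO_3(\R)$ is free of rank two, then $\SO_3(\R)/F_2$ is treeable and is not hyperfinite with respect to Haar measure (see \cite{FS23}). So normality is needed in all three theorems.
\item The group $\R^\N/\ell^\infty$ is universal among $K_\sigma$ equivalence relations \cite{Ros05}, so $E_\infty$ reduces to it. Hence essential countability is needed in Theorems \ref{ThmEC} and \ref{ThmTree}.
\end{enumerate}
\end{eg}

\section{Proofs}

\subsection{Locally compact subgroups}
We will simplify the pair $(G,N)$ in two ways.

\begin{lem}\label{Reduce}
Let $N$ be a Polishable normal subgroup of a Polish group $G$.
\begin{enumerate}
\item If $K\le N$ is closed and normal in $G$, and $(G/K)/(N/K)$ is essentially hyperfinite, then so is $G/N$.
\item If $H\le G$ is closed, $HN$ is closed (for instance, open), and $H/(H\cap N)$ is essentially hyperfinite, then so is $G/N$.
\end{enumerate}
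\end{lem}

\begin{proof}
In (1), the quotient map is a reduction. In (2), multiplication $N\rtimes H\to HN$ is a continuous surjective homomorphism of Polish groups, so it has a Borel section. This gives a Borel map $r:HN\to H$ with $r(g)N=gN$. Let $s:G/HN\to G$ be a Borel section. Then
\[
g\mapsto\bigl(gHN,\ r(s(gHN)^{-1}g)\bigr)
\]
reduces $G/N$ to the product of equality on the Polish space $G/HN$ with $H/(H\cap N)$.
\end{proof}

The next statement is a combination of known results.

\begin{prop}\label{Nilpotent}
Every Borel action of a nilpotent locally compact Polish group $L$ is essentially hyperfinite.
\end{prop}

\begin{proof}
We may assume that the action is continuous \cite[5.2.1]{BK96}. By \cite{Kec92}, there are a Borel set $Y$ meeting every orbit and a compact symmetric identity neighbourhood $W$ such that $W^2y\cap Y=\{y\}$ for all $y\in Y$. By Lusin--Novikov uniformization, the orbit relation reduces to its restriction to $Y$.

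Write $L$ as an increasing union of compact symmetric sets $S_n\supset W$, and let $\mathcal G_n$ be the Borel graph joining distinct $y,y'\in Y$ when $y'\in S_ny$. If $b_1y,\dots,b_ky$ are distinct points of $Y$ with $b_i\in S_n^r$, then the sets $Wb_i$ are disjoint subsets of $S_n^{r+1}$. Since $L$ is nilpotent, it is unimodular and the Haar measure of $S_n^{r+1}$ is bounded by a polynomial in $r$ \cite{Gui73}. So $\mathcal G_n$ has polynomial growth.

Borel graphs of polynomial growth have finite Borel asymptotic dimension \cite{BY23}. An increasing union of locally finite Borel graphs of finite Borel asymptotic dimension has hyperfinite connectedness relation \cite[7.3]{CJMST23}. Applying this to $\bigcup_n\mathcal G_n$ finishes the proof.
\end{proof}

The following special case of Theorem \ref{ThmLC} is obtained by running the argument of Frisch and Shinko \cite{FS23} modulo $N^\circ$.

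\begin{prop}\label{Central}
Let $N$ be a Polishable normal subgroup of a Polish group $G$. Suppose that $N$ is a Lie group and that $N^\circ$ lies in a finite term of the upper central series of $N$. Then $G/N$ is essentially hyperfinite.
\end{prop}

\begin{proof}
The group $G$ acts continuously on the countable discrete group $\Gamma=N/N^\circ$. Write $\Gamma$ as an increasing union of finitely generated subgroups $\Gamma_k$. Let $M_k\le N$ be the preimage of $\Gamma_k$, and let $C_k\le G$ be the pointwise stabilizer of $\Gamma_k$. Then $C_k$ is open and contains $N^\circ$.

Let $A$ be generated by the subgroups $M_k\cap C_k$. For $k\le l$, the groups $M_k$ and $C_l$ commute modulo $N^\circ$, so $A/N^\circ$ is abelian. By the hypothesis on $N^\circ$, the group $A$ is nilpotent, and hence so is $\bar A$.

Fix $m$. Each $M_k\cap C_k$ lies in $C_m$ or in $M_m$, so $A=(A\cap C_m)(A\cap M_m)$. Since $C_m$ is an open subgroup, $C_m\bar A=C_mA=C_m(A\cap M_m)$. Therefore
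\begin{equation}\label{Isolate}
M_m\cap C_m\bar A=(M_m\cap C_m)(A\cap M_m)\subset A.
\end{equation}

Since $N^\circ$ is normal in $G$ and contained in $A$, the group $\Gamma$ acts on the Polish space $G/\bar A$. We check that the orbits of each $\Gamma_k$ are discrete. Given $g\in G$, choose $m$ with $g^{-1}M_kg\subset M_m$. If $x\in M_k$ moves $g\bar A$ into its open neighbourhood $gC_m\bar A/\bar A$, then $g^{-1}xg\in A$ by \eqref{Isolate}, so $x$ fixes $g\bar A$.

Each $\Gamma_k$ therefore acts smoothly: an orbit is represented by its point in the first basic open set that it meets exactly once. It follows that the $\Gamma$-orbits on $G/\bar A$ are the orbits of a Borel automorphism $T$. Choose a Borel map $t:G/\bar A\to N$ with $T(y)=t(y)y$, and put $U(g)=t(g\bar A)g$. Then $U$ is a Borel automorphism of $G$ which commutes with right multiplication by $B=\bar A\cap N$.

We obtain a Borel action of $\Z\times B$ on $G$ which preserves each coset of $N$. It is transitive on each coset: if $h\in Ng$, then $h\bar A=U^j(g)\bar A$ for some $j$, and $U^j(g)^{-1}h\in B$. Since $B$ is nilpotent and closed in $N$, Proposition \ref{Nilpotent} applies.
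\end{proof}

Now suppose that the Polishable subgroup $N\tl G$ is any Lie group, with Lie algebra $\fn$. Conjugation induces a continuous representation $\Ad$ of $G$ on $\fn$. For $x\in N$, the generalized $1$-eigenspace $\fn(x)$ of $\Ad x$ is a subalgebra. Call $x$ \textbf{regular} if it minimizes $\dim\fn(x)$ within the coset $xN^\circ$. The next lemma replaces the openness of centralizers. It adapts the classical proof of local conjugacy of Cartan subalgebras (see \cite[VII, \S4]{Bou}).

\begin{lem}\label{Regular}
Let $x\in N$ be regular, let $\fp=\fn(x)$, and let $P$ be the connected Lie subgroup with Lie algebra $\fp$. Every $g\in G$ sufficiently close to $1$ can be written as $nh$, where $n\in N^\circ$, $\Ad(h)\fp=\fp$ and $h(xP)h^{-1}=xP$.
\end{lem}

\begin{proof}
For $p\in P$, the map $\Ad(xp)$ preserves $\fp$. For $p$ in some identity neighbourhood $P_0$ of $P$, the map $\Ad(xp)-1$ is invertible on $\fn/\fp$. For such $p$ we have $\fn(xp)\subset\fp$, and equality holds by regularity.

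Consider the map $N^\circ\times P_0\to N$ given by $(n,p)\mapsto nxpn^{-1}$. After left translation by $x^{-1}$, its derivative at $(1,1)$ is
\[
(X,Y)\mapsto(\Ad x^{-1}-1)X+Y,
\]
which is onto. So its image is a neighbourhood of $x$ in $N$. For $g$ close to $1$ in $G$, we can thus write $gxg^{-1}=nxpn^{-1}$ with $p\in P_0$. Then $h=n^{-1}g$ conjugates $x$ to $xp$, so $\Ad(h)\fp=\fn(xp)=\fp$. Hence $h$ normalizes $P$, and $h(xP)h^{-1}=xpP=xP$.
\end{proof}

\begin{thmA}
Let $G$ be a Polish group and let $N$ be a locally compact Polishable normal subgroup of $G$. Then $G/N$ is essentially hyperfinite.
\end{thmA}

\begin{proof}
We first reduce to Lie groups. By van Dantzig's theorem, there is an open subgroup $M\le N$ with $M/N^\circ$ compact. There are only countably many such subgroups, because $N/N^\circ$ has only countably many compact open sets. So the normalizer $H$ of $M$ in $G$ is closed and of countable index, and hence open.

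By the structure theory of almost connected groups \cite{MZ55}, $M$ has a largest compact normal subgroup $K$, and $M/K$ is a Lie group. The subgroup $K$ is compact and normal in $H$, and $(H\cap N)/K$ is a Lie group. By Lemma \ref{Reduce}, we may assume that $N$ is a Lie group.

We now use induction on $\dim N$. In each of the first three cases below, Lemma \ref{Reduce} lowers the dimension.

\emph{Case 1: $N^\circ$ is not nilpotent.}
Take a regular $x\in N^\circ$ and put $\fp=\fn(x)$. If $\fp=\fn$, then all of $\Ad N^\circ$ is unipotent, which Engel's theorem excludes. So $\fp\ne\fn$.

If $\fp$ were an ideal, then $y\mapsto\det((\Ad y-1)|_{\fn/\fp})$ would be an analytic function on $N^\circ$ vanishing at $\exp X$ for all $X\notin\fp$. It would then vanish identically, although it is nonzero at $x$. So $\fp$ is not an ideal, and its stabilizer $H$ in $G$ is a closed subgroup with $\dim(H\cap N)<\dim N$. By Lemma \ref{Regular}, $HN$ is open.

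\emph{Case 2: $N^\circ$ is nilpotent but not simply connected.}
Then $N^\circ$ has a unique maximal compact subgroup, which is a torus of positive dimension. It is closed and normal in $G$, and we divide by it.

\emph{Case 3: $N^\circ$ is nilpotent and simply connected, and $\Ad y$ is not unipotent for some $y\in N$.}
Take a regular $x\in yN^\circ$. Then $\fp=\fn(x)\ne\fn$, and $P=\exp\fp$ is closed in $N$. So
\[
H=\{h\in G:h(xP)h^{-1}=xP\}
\]
is closed, and $HN$ is open by Lemma \ref{Regular}. If $X$ is in the Lie algebra of $H\cap N$, then $x^{-1}\exp(tX)x\exp(-tX)\in P$ for all $t$. Differentiating gives $(\Ad x^{-1}-1)X\in\fp$, so $X\in\fp$. Thus $\dim(H\cap N)<\dim N$.

\emph{Case 4: $N^\circ$ is nilpotent and simply connected, and all of $\Ad N$ is unipotent.}
This includes the case $\dim N=0$. By Kolchin's theorem, there is a flag $0=\fn_0\subset\dots\subset\fn_d=\fn$ with $(\Ad x-1)\fn_i\subset\fn_{i-1}$ for all $x\in N$. The $\fn_i$ are ideals, the subgroups $\exp\fn_i$ are closed and normal in $N$, and $N$ acts trivially on their successive quotients. So $N^\circ$ lies in the $d$-th term of the upper central series of $N$, and Proposition \ref{Central} applies.
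\end{proof}

\begin{proof}[Proof of Corollary \ref{CorOut}]
The group $\Aut(L)$ is Polish under locally uniform convergence of automorphisms and their inverses. The natural map $L/Z(L)\to\Aut(L)$ is a continuous injective homomorphism whose image $\Inn(L)$ is normal. Now apply Theorem \ref{ThmLC}.
\end{proof}

\subsection{Essentially countable quotients}
We next show that if $G/N$ is essentially countable, then $N\to G$ is locally a closed embedding. The category argument is in the spirit of \cite{KL97} and \cite{Sol09}.

\begin{prop}\label{Local}
Let $N$ be a subgroup of a Polish group $G$ such that $G/N$ is essentially countable. Then $N$ is Polishable. Moreover, there is a set $V\subset N$, closed in $G$, such that the sets $V\cap O$, for $O$ an identity neighbourhood of $G$, form a neighbourhood basis at $1$ in $N$.
\end{prop}

\begin{proof}
Let $f$ be a Borel reduction of the left coset relation to a Borel action of a countable group $\Lambda$ on a Polish space. Fix dense open sets $C_j\subset G$ such that $f$ is continuous on $C=\bigcap_jC_j$. In this proof, all open sets are nonempty. For $\lambda\in\Lambda$ and open $U\subset G$, put
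\[
F(\lambda,U)=\{v\in G:f(gv)=\lambda f(g)\text{ for comeager many }g\in U\},
\]
and let $V_U=F(1,U)$. These are subsets of $N$ which grow as $U$ shrinks. They have the following properties.
\begin{enumerate}
\item[(a)] Each $F(\lambda,U)$ is closed. Indeed, if $v_k\to v$, then $gv$ and all the $gv_k$ lie in $C$ for comeager many $g$.
\item[(b)] For every open $A$, the sets $F(\lambda,U)$ with $U\subset A$ basic open cover $N$. This follows from the Baire property.
\item[(c)] If $p\in F(\lambda,U)$, then $F(\lambda,U)=pV_{Up}$.
\end{enumerate}
Write $P\preceq Q$ if $P\cap O\subset Q$ for some identity neighbourhood $O$.

\begin{claim}
For all open $A,B$, there are open $A'\subset A$ and $B'\subset B$ such that $V_U\preceq V_{A'}$ for every open $U\subset B'$.
\end{claim}

Suppose that this fails for $A,B$. Choose open sets $A_0$ and $O_0\ni1$ with $A_0O_0\subset A$. By (b), write $N=\bigcup_jF_j$, where $F_j=F(\lambda_j,U_j)$ and $U_j\subset A_0$. Starting from $p_0=1$ and $D_0=B$, we construct points $p_j$ and decreasing open sets $O_j,D_j$ with
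\[
p_j\in O_j\cap V_{D_j},\qquad D_jp_j\subset B.
\]
Once $p_j$ and $D_j$ are chosen, fix dense open sets $C_{j,k}\subset D_j$ such that $gp_j\in C$ and $f(gp_j)=f(g)$ for all $g\in\bigcap_kC_{j,k}$.

If $p_j\notin F_j$, put $p_{j+1}=p_j$ and $D=D_j$. Otherwise, apply the failure of the claim to $A'=U_jp_j$ and $B'=D_jp_j$. This gives an open $U\subset D_jp_j$ such that $V_U\setminus V_{U_jp_j}$ has elements arbitrarily close to $1$. Choose such an element $v$ with $p_jv\in O_j$ and $Uv\cap B\ne\varnothing$, and put
\[
p_{j+1}=p_jv,\qquad D=(U\cap Bv^{-1})p_j^{-1}.
\]
In both cases, using (c), we have $D\subset D_j$, $Dp_{j+1}\subset B$ and $p_{j+1}\in(O_j\cap V_D)\setminus F_j$.

Now choose open sets $O_{j+1}\ni p_{j+1}$ and $D_{j+1}$, of diameter less than $2^{-j}$ in a fixed complete metric, such that
\[
\overline{O_{j+1}}\subset O_j\setminus F_j,\qquad
\overline{D_{j+1}}\subset D\cap\bigcap_{i,k\le j}C_{i,k},\qquad
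D_{j+1}O_{j+1}\subset C_j.
\]
Let $p\in\bigcap_jO_j$ and $g\in\bigcap_jD_j$. Then $gp_j\to gp$ within $C$, so $f(gp)=f(g)$ and $p\in N$. But $p$ lies in no $F_j$. This proves the claim.

Apply the claim to $(G,G)$ to get $(A',B')$. Applying it again to $(B',A')$ gives an open $D\subset B'$ with $V_{A'}\preceq V_D$. Put $V=V_D$. Then
\begin{equation}\label{Germ}
V_U\preceq V\quad\text{for every open }U\subset D.
\end{equation}
Choose an open $U$ and a symmetric open $O\ni1$ with $UO\subset D$, and put $P=V\cap O$. For $v,w\in P$ and comeager many $g\in U$, we have $f(gv^{-1}w)=f(gv^{-1})=f(g)$. So $P^{-1}P\subset V_U$. After shrinking $O$, \eqref{Germ} gives $P^{-1}P\subset V$. In particular, $P$ is symmetric.

Let $O'\subset O$ be a closed identity neighbourhood. Each $n\in N$ lies in some $F(\lambda,U)$ with $U\subset Dn^{-1}$ basic open. By (c) and \eqref{Germ}, $n(V\cap O')$ contains a neighbourhood of $n$ in $F(\lambda,U)$. There are countably many pairs $(\lambda,U)$, so by second countability, countably many sets $n(V\cap O')$ with $n\in N$ cover $N$.

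Fix $g\in N$. By the Baire category theorem in $P$, there are a relatively open $Q\subset P$ and $n\in N$ with $gQg^{-1}\subset nP$. Hence $gQ^{-1}Qg^{-1}\subset V$. Since $V\preceq Q^{-1}Q$, we get $V\preceq g^{-1}Vg$.

It follows that the traces on $V$ of identity neighbourhoods of $G$ are a neighbourhood basis for a metrizable group topology on $N$. In this topology, $P$ is open and carries the topology induced from $G$. So $N$ is a metrizable space covered by countably many open Polish subspaces, and it is therefore Polish.
\end{proof}

For the rest of the paper, $N\tl G$ and $G/N$ is essentially countable. Fix a compatible left-invariant metric on $G$, and let $B_r$ be the open ball of radius $r$ about $1$. Thus $B_r^{-1}=B_r$ and $B_rB_s\subset B_{r+s}$. Put $K=V\cap B_r$ for a small $r$, and rescale the metric so that $r=100$. By Proposition \ref{Local} and the continuity of conjugation, we can arrange that:
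\begin{enumerate}
\item[(K1)] $K$ is closed in $B_{100}$, and the sets $K\cap B_s$ form a neighbourhood basis at $1$ in $N$;
\item[(K2)] $K=K^{-1}$, $K^2\cap B_{100}\subset K$, and $gKg^{-1}\cap B_{100}\subset K$ for all $g\in B_{100}$.
\end{enumerate}

\begin{thmB}
Let $G$ be a Polish group and let $N$ be a normal subgroup such that $G/N$ is essentially countable. Then $N$ is Polishable. Moreover, $G/N$ is essentially hyperfinite if either \textup{(1)} $G$ is the isometry group of a locally compact separable metric space, or \textup{(2)} $N$ is pro-locally compact.
\end{thmB}

\begin{proof}
Polishability is part of Proposition \ref{Local}. In case (2), choose a closed normal subgroup $M$ of $N$ with $M\subset V$ and $N/M$ locally compact. Then $\bar M\subset V\subset N$ and $\bar M\tl\bar N$. Apply Theorem \ref{ThmLC} to $N/\bar M\tl\bar N/\bar M$, and then Lemma \ref{Reduce}.

In case (1), call a closed subgroup $Q\le G$ \emph{admissible} if its normalizer $H_Q$ is open and $H_Q/Q$ is a Lie group. Kwiatkowska and Solecki \cite{KS11} proved that every identity neighbourhood of $G$ contains a closed subgroup $Q$ with open normalizer and with $G/Q$ locally compact. By the Gleason--Yamabe theorem, every identity neighbourhood then contains an admissible subgroup. Since Lie groups have no small subgroups, an admissible subgroup contains all sufficiently small subgroups of $G$.

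Fix an admissible $P\subset B_1$. By (K1) and (K2), $K\cap P$ is a closed subgroup of $G$ normalized by $H_P\cap B_1$. By Lemma \ref{Reduce}, we may pass to the open subgroup generated by $H_P\cap B_1$, and so assume that $P$ and $K\cap P$ are normal in $G$. By Theorem \ref{ThmLC} and Lemma \ref{Reduce}, it suffices to prove that $N/(K\cap P)$ is locally compact.

For admissible $Q\subset P$, let $\pi_Q:H_Q\to H_Q/Q$ be the quotient map, and put
\[
O_Q=\pi_Q(H_Q\cap B_1),\qquad M_Q=\pi_Q\bigl(K\cap\pi_Q^{-1}(O_Q)\bigr).
\]
Since $\pi_Q^{-1}(O_Q)\subset B_2$, (K2) gives $M_QM_Q^{-1}\cap O_Q\subset M_Q$. By the local form of Cartan's closed subgroup theorem \cite[III, \S8.2]{Bou}, the closure $L_Q$ of $M_Q$ in $O_Q$ is a local Lie subgroup. Let $\fh_Q$ be the image of its Lie algebra under $H_Q/Q\to G/P$. If $Q'\subset Q$, then $\fh_{Q'}\subset\fh_Q$.

Choose $Q$ minimizing $\dim\fh_Q$, and let $J$ be the connected Lie subgroup of $G/P$ with Lie algebra $\fh_Q$, in its Lie group topology. For every admissible $Q'\subset Q$, the map $L_{Q'}\to G/P$ is, near the identity, a submersion to $J$. In particular, $\pi_P$ restricts to a continuous map $W\to J$ for some open identity neighbourhood $W$ of $N$ with $W^{-1}W\subset K$.

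Every identity neighbourhood inside $W$ contains a set $K\cap\pi_{Q'}^{-1}(O)$, where $Q'\subset Q$ is admissible and $O\subset O_{Q'}$ is an open identity neighbourhood. Its image is therefore dense in an identity neighbourhood of $J$. By translation, every nonempty open subset of $W$ has somewhere dense image in $J$. By the Baire category theorem in $W$, these images are nonmeager. They are also analytic, so Pettis's theorem \cite[9.9]{Kec95} shows that $W\to J$ is open.

The fibres of this map are the traces on $W$ of the cosets of $K\cap P$. Thus $N/(K\cap P)$ is locally homeomorphic to $J$.
\end{proof}

\subsection{Treeable subrelations}
We will use the following form of Kaimanovich's isoperimetric criterion for hyperfiniteness \cite{Kai97}. A \textbf{walk} in a graph may either follow an edge or pause at each step.

\begin{lem}\label{Walk}
Let $T_0\subset T_1\subset\cdots$ be bounded degree Borel graphs such that the connectedness relation of $\bigcup_kT_k$ is not measure-hyperfinite. Then some $T_k$ has a Borel subgraph $T$, on a Borel vertex set $X$, with the following properties. There are a Borel probability measure $\mu$ on $X$, a $\mu$-reversible random walk on $T$ with Borel kernel $P$, and constants $c>0$ and $0<\rho<1$, such that
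\begin{enumerate}
\item $\mu(A)\le(1+c)^{-j}$ whenever $A$ is Borel and its distinct points are at $T$-distance greater than $2j$;
\item $P^{2n}(x,x)\le\rho^{2n}$ for all $x$ and $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a quasi-invariant probability measure $\mu$ for which the relation is not $\mu$-hyperfinite. The Radon--Nikodym cocycle gives positive weights $w$ on each class, defined up to a common factor (see \cite[\S8]{KM04}). Since increasing unions preserve $\mu$-hyperfiniteness, there is a $k$ such that the graph $T$ of edges $xy\in T_k$ with $1/k\le w(y)/w(x)\le k$ is not $\mu$-hyperfinite.

We claim that there are $c>0$ and a non-null Borel set $X$ such that
\begin{equation}\label{Iso}
w(\partial F)\ge c\,w(F)
\end{equation}
for every finite subset $F$ of a component of $T|X$. Here $\partial$ is the outer vertex boundary in $T|X$.

Suppose not, and fix $c>0$. In any non-null $X$, the sets violating \eqref{Iso} have non-null union, since otherwise we could discard its saturation. These sets can be divided into countably many Borel families, in each of which the sets $F\cup\partial F$ are pairwise disjoint (see the proof of \cite[7.3]{KM04}). The union of one family is a non-null set $A$ such that $T|A$ has finite components and $\mu(\partial A)\le c\mu(A)$. Remove $A\cup\partial A$ and repeat. By exhaustion, $T$ has finite components on a Borel set $A_c$ of measure at least $1-c$. The sets $\bigcap_{j\ge m}A_{2^{-j}}$ increase to a conull set, so $T$ is $\mu$-hyperfinite, a contradiction.

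Restrict to $X$ and normalize $\mu$. By \eqref{Iso}, the ball of radius $j$ about $x$ has weight at least $(1+c)^jw(x)$. The balls about the points of a set $A$ as in (1) are disjoint, so their union has measure at least $(1+c)^j\mu(A)$. This proves (1).

Let $d$ bound the degrees. Put $P(x,y)=\min(1,w(y)/w(x))/2d$ for adjacent $x,y$, and let the walk pause with the remaining probability. This kernel is reversible for $\mu$, and for $w$ on each component. The total conductance of the edges leaving a finite set $F$ is at least $c\,w(F)/2dk$. By Cheeger's inequality \cite[6.7]{LP16}, the norm of $P$ on $\ell^2(w)$ is at most some $\rho<1$ independent of the component. This proves (2).
\end{proof}

\begin{thmC}
Let $G$ be a Polish group and let $N$ be a normal subgroup such that $G/N$ is essentially countable. If a countable Borel equivalence relation $F$ is Borel reducible to $G/N$, then every treeable Borel subequivalence relation of $F$ is measure-hyperfinite. In particular, no quotient of a Polish group by a normal subgroup is Borel bireducible with $E_\infty$.
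\end{thmC}

\begin{proof}
The last assertion follows from the first and Example \ref{Examples}(2). For the first, suppose that $E\subset F$ is treeable and not measure-hyperfinite. We will show that a long random walk often has a parallel copy starting nearby, and that in a tree this leaves too few possibilities for its starting point.

\emph{Step 1: labels.}
For $g,h\in B_{10}$, write $g\approx h$ if $g^{-1}h\in K$. By (K1) and (K2), this is a closed equivalence relation on $B_{10}$, and so it is smooth \cite{HKL90}. By (K2), it respects inverses and products as long as all terms lie in $B_{10}$. It has countably many classes in $N\cap B_{10}$, since these are open in $N$.

Let $\varphi:X\to G$ reduce $F$ to $G/N$. Passing to a piece of a countable Borel partition and translating on the left, we may assume that $\varphi(X)\subset B_1$. The pullback of $\approx$ is then a smooth subrelation of $F$, so $X$ is a countable union of Borel partial transversals for it. Passing to one of these and identifying it with its image, we may assume that $X$ is a Borel subset of $B_1$ on which $\approx$ is equality.

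For $xEy$, let the \emph{label} $\ell(x,y)$ be the $\approx$-class of $yx^{-1}\in N\cap B_2$. There are countably many labels, and:
\begin{enumerate}
\item[(L1)] $x$ and $\ell(x,y)$ determine $y$; the label $\ell(x,y)$ determines $\ell(y,x)$; and the labels $\ell(x,y),\ell(y,z)$ determine $\ell(x,z)$.
\end{enumerate}
Exhaust a treeing of $E$ by subgraphs using finitely many labels. These have bounded degree by (L1). Lemma \ref{Walk} gives a smaller $X$, an acyclic graph $T$, and $\mu,P,c,\rho$. Let $S$ be the finite set of labels of steps in $T$, including pauses.

Call two walks $(x_i)$ and $(y_i)$ in $T$ \emph{parallel} if they have the same sequence of labels. By induction on $i$:
\begin{enumerate}
\item[(L2)] parallel walks satisfy $x_i^{-1}y_i\approx x_0^{-1}y_0$.
\end{enumerate}
For $s\in N$, the element $s^{-1}t^{-1}st$ tends to $1$ in $N$ as $t\to1$ in $G$. So there is an identity neighbourhood $O\subset B_1$ such that $sts^{-1}\approx t$ whenever $t\in O$ and $s\in B_2$ represents a label in $S$. Another induction gives:
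\begin{enumerate}
\item[(L3)] parallel walks with $y_0x_0^{-1}\in O$ satisfy $\ell(x_i,y_i)=\ell(x_0,y_0)$.
\end{enumerate}

Choose $\theta>0$ with $|S|^{3\theta}\rho<1$, and put $R=2\lceil\theta n\rceil$. A \emph{companion} of a walk $x_0,\dots,x_n$ is a parallel walk $y_0,\dots,y_n$ with $y_0x_0^{-1}\in O$ and $0<d_T(x_0,y_0)\le R$.

\emph{Step 2: for large $n$, the stationary random walk has a companion with probability at least $1/3$.}
The count below is analogous to the vanishing of entropy for piecewise isometries \cite{Buz01}.

Realize the walk by taking $x_0$ with law $\mu$, independent uniform variables $a_0,\dots,a_{n-1}\in[0,1]$, and a Borel map $\sigma:X\times[0,1]\to S$ with $\ell(x_i,x_{i+1})=\sigma(x_i,a_i)$. Choose $0<\delta<1/4$ so small that
\begin{equation}\label{Count}
\sum_{j\le4\delta n}\binom nj|S|^j=o\bigl((1+c)^{\theta n}\bigr).
\end{equation}
Give $X$ the topology induced from $G$. By Lusin's theorem, $\sigma$ is continuous on a compact set $C\subset X\times[0,1]$ of measure greater than $1-\delta$. There is an $\varepsilon\in(0,1)$ such that
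\begin{equation}\label{Predict}
(x,a),(y,a)\in C\ \text{ and }\ x^{-1}y\approx b\in B_\varepsilon
\quad\Longrightarrow\quad\sigma(x,a)=\sigma(y,a).
\end{equation}
Indeed, a limit of counterexamples as $\varepsilon\to0$ would give $(x,a),(y,a)\in C$ with $\sigma(x,a)\ne\sigma(y,a)$ and $x\approx y$, which forces $x=y$.

Partition the compact projection $X_0$ of $C$ into finitely many Borel cells $Q$ with $Q^{-1}Q\subset B_\varepsilon$ and $QQ^{-1}\subset O$. This partition does not depend on $n$. Call a time $i<n$ \emph{bad} if $(x_i,a_i)\notin C$. Call the walk \emph{typical} if $x_0\in X_0$ and there are at most $4\delta n$ bad times. By stationarity and Markov's inequality, the walk is typical with probability greater than $1/2$.

Fix $a_0,\dots,a_{n-1}$. Divide the starting points of typical walks into classes according to their cell, their set of bad times, and the labels at those times. By \eqref{Count}, the number of classes is $o((1+c)^{\theta n})$, uniformly in the $a_i$. Walks from the same class are parallel: if their labels agree before time $i$, then they agree at time $i$, by definition if $i$ is bad, and by (L2) and \eqref{Predict} otherwise.

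In each class, the points with no other member of the class within distance $R$ have measure at most $(1+c)^{-\theta n}$, by Lemma \ref{Walk}(1). All other typical starting points give walks with companions. Integrating over the $a_i$ completes this step.

\emph{Step 3: counting starting points.}
Let $D(z)$ be the set of starting points of walks of length $n$ which end at $z$ and have a companion. We claim that
\begin{equation}\label{Few}
|D(z)|\le M_n:=(n+1)^2(2R+1)|S|^{3R+1}.
\end{equation}
Let $(x_i)$ be such a walk, with companion $(y_i)$. By (L3), $\ell(z,y_n)=\ell(x_0,y_0)$, and this label is determined by a word in $S^R$. So there are at most $|S|^R$ possibilities for $y_n$.

By (L1), pauses and backtracks can be recognized from labels. Hence the geodesics $p_0,\dots,p_k$ from $x_0$ to $z$ and $q_0,\dots,q_k$ from $y_0$ to $y_n$ have the same length $k\le n$ and the same label word $u_1\cdots u_k$. Since $p_0\ne q_0$, (L1) also gives $p_i\ne q_i$ for all $i$.

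Let $p_m$ be the median of $x_0,z,y_n$ in the tree. It lies on the geodesic from $z$ to $y_n$, within distance $n$ of $z$. So given $y_n$, there are at most $n+1$ possibilities for $p_m$.

The path $p_0,\dots,p_m$ begins the geodesic $[x_0,y_n]$, which is contained in $[x_0,y_0]\cup[y_0,y_n]$. For $R<i\le m$, the point $p_i$ therefore lies on $[y_0,y_n]$. Comparing distances to $y_n$, we find
\[
p_i=q_{i+e},\qquad\text{where } e=k-d_T(x_0,y_n)\in[-R,R].
\]
If $m>R$, then $e\ne0$, and $u_i=u_{i+e}$ for $R+1<i\le m$. Consequently $u_j=u_{j-|e|}$ for $2R+1<j\le m$.

In all cases, the word $u_1\cdots u_m$ is determined by $m$, by $e$, and by at most $2R+1$ initial letters. This leaves at most $(n+1)(2R+1)|S|^{2R+1}$ words. The word and $p_m$ determine $x_0$, which proves \eqref{Few}.

\emph{Step 4: the contradiction.}
By reversibility, $(x_0,x_n)$ and $(x_n,x_0)$ have the same law. Hence
\[
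\int\sum_yP^n(x,y)^2\,d\mu(x)
=\mathbb E\,P^n(x_0,x_n)=\mathbb E\,P^n(x_n,x_0)
=\int P^{2n}(x,x)\,d\mu(x)\le\rho^{2n}.
\]
By Steps 2 and 3 and the Cauchy--Schwarz inequality, for large $n$ we have
\[
\tfrac13\le\mathbb P\bigl(x_0\in D(x_n)\bigr)=\mathbb P\bigl(x_n\in D(x_0)\bigr)\le M_n^{1/2}\rho^n.
\]
The right side is $O\bigl(n^{3/2}(|S|^{3\theta}\rho)^n\bigr)$, which tends to $0$.
\end{proof}

The following problem is left open, even for abelian $G$.

\begin{qn}
Let $N$ be a normal subgroup of a Polish group $G$ such that $G/N$ is essentially countable. Must $G/N$ be essentially hyperfinite? Must every countable Borel equivalence relation reducible to $G/N$ at least be measure-hyperfinite?
\end{qn}

\end{document}
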